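# A short proof that obstacle resonances are generically simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiong proved that all Dirichlet resonances of a generic $C^k$ obstacle in $\mathbb R^n$ are simple. We give a short proof of the full theorem, for $2\le k\le\infty$, in every dimension and on every sheet. The only input from scattering theory is the meromorphic continuation that defines resonances. The rest is the resolvent identity, the maximum principle, Green's formula, and analyticity of solutions of the Helmholtz equation.

## 1. Introduction

### The theorem

Fix $2\le k\le\infty$. An *obstacle* is a nonempty bounded open set $\mathcal O\subset\mathbb R^n$ whose boundary is a $C^k$ hypersurface. Its exterior $\Omega=\mathbb R^n\setminus\overline{\mathcal O}$ need not be connected. Let $\Delta_{\mathcal O}$ be the self-adjoint Dirichlet Laplacian on $\Omega$, with domain $H^2(\Omega)\cap H_0^1(\Omega)$. Let $\Lambda$ be $\mathbb C$ if $n$ is odd, and the logarithmic cover of $\mathbb C\setminus\{0\}$ if $n$ is even.

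Resonances are defined through the following classical fact ([7, Theorem 1.1], [3, Theorem 4.4]).

> The resolvent $R_{\mathcal O}(\lambda)=(-\Delta_{\mathcal O}-\lambda^2)^{-1}$, defined for $0<\arg\lambda<\pi$, continues meromorphically to $\Lambda$ as a family of operators $L^2_{\rm comp}(\overline\Omega)\to H^2_{\rm loc}(\overline\Omega)$.

Its poles are the *resonances*. The *multiplicity* of a resonance is the rank of the residue there, and a resonance is *simple* if its multiplicity is one.

Fix an obstacle $\mathcal O_*$. Let $X$ be the set of obstacles $\Phi(\mathcal O_*)$, where $\Phi$ ranges over the $C^k$ diffeomorphisms of $\mathbb R^n$ that equal the identity outside a compact set. A base of neighbourhoods of $\mathcal O\in X$ is given by the sets
$$\{\Phi(\mathcal O):\|\Phi-\mathrm{id}\|_{C^k}<\varepsilon\}.$$
For $k=\infty$ we use all the $C^l$ norms with $l<\infty$. Taking the norms only over $\mathbb R^n\setminus\mathcal O$ gives the same topology, since $\Phi-\mathrm{id}$ can be extended from that set with comparable norm.

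**Theorem.** *There is a countable intersection $\mathcal X$ of open dense subsets of $X$ such that, for every $\mathcal O\in\mathcal X$, every pole of $R_{\mathcal O}$ in $\Lambda$ has order one and a residue of rank one. In particular, all resonances of $\mathcal O$ are simple.*

### Previous work

Generic simplicity of the Dirichlet eigenvalues of a bounded domain is due to Micheletti [6] and Uhlenbeck [8]; see also Henry [4]. For resonances under perturbation by a potential, it was proved by Klopp and Zworski [5] using complex scaling. Borthwick and Perry [2] extended their result to asymptotically hyperbolic manifolds using Agmon's perturbation theory [1].

The theorem above is due to Xiong [9], whose proof is the only earlier one I know. In its arXiv version, that proof has four stages.

1. It continues the resolvent on exponentially weighted spaces, using Hankel function estimates.
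2. It uses Agmon's theory to realise resonances as eigenvalues on an auxiliary Banach space, and shows that small deformations do not change this space.
3. It proves stability of multiplicities with Riesz projections, and inducts on the multiplicity.
4. To exclude a resonance that never splits, it smooths the boundary, maximises the size of a Jordan block, and differentiates the resonance and its states by analytic perturbation theory.

### What is new

The contribution of this note is the proof. It replaces those four stages by three elementary observations.

* The condition "the resolvent has at most one pole in a given disc, of order at most $q$" is closed. The boundaries of these closed sets are automatically nowhere dense, and we take them as the exceptional set. No multiplicities are counted, and there is no induction.
* Outside the exceptional set, clearing denominators in the resolvent identity gives $AWA=cA$. Here $A$ is the leading Laurent coefficient at a pole, $W$ is the first variation of the operator, and $c=0$ if the pole has order at least two. No resonance or resonant state is differentiated with respect to the obstacle.
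* A complex quadratic form in two variables has a nontrivial zero. This lets one resonant state rule out both higher order and higher rank.

The idea of extracting a first-order constraint from a resonance that does not split comes from [5]. Pulling back to a fixed domain, and finishing with Hadamard's boundary integral and unique continuation, are classical [4, 6, 8] and are also used in [9]. We prove what we need of these in Section 2.

## 2. Set-up and two lemmas

Fix an open ball $B$, and let $X_B=\{\mathcal O\in X:\overline{\mathcal O}\subset B\}$. This is an open subset of $X$. For $\mathcal O\in X_B$ put
$$G=B\setminus\overline{\mathcal O},\qquad \Gamma=\partial\Omega,\qquad \langle f,g\rangle=\int_G fg\,dx .$$
The pairing is bilinear: there is no complex conjugation.

The *truncated resolvent*
$$R(\lambda)=R^B_{\mathcal O}(\lambda):L^2(G)\to H^2(G)$$
extends a function by zero, applies $R_{\mathcal O}(\lambda)$, and restricts the result to $G$. It is a meromorphic function on $\Lambda$ with values in the bounded operators. All limits of operators below are in operator norm. For $f,g\in L^2(G)$ we have
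$$(-\Delta-\lambda^2)R(\lambda)f=f,\qquad R(\lambda)f|_\Gamma=0,\qquad \langle R(\lambda)f,g\rangle=\langle f,R(\lambda)g\rangle. \tag{1}$$
These identities hold for $0<\arg\lambda<\pi$, the last by Green's formula, and hence on $\Lambda$ by continuation.

### Deformations

Let $Y\in C_c^k(B;\mathbb R^n)$ be small in $C^2$. Then $\Phi=\mathrm{id}+Y$ is a diffeomorphism preserving $B$, and we write $\mathcal O_Y=\Phi(\mathcal O)$. The obstacles $\mathcal O_Y$ with $Y$ small in $C^k$ fill a neighbourhood of $\mathcal O$ in $X$. Indeed, any small displacement can be multiplied by a fixed cutoff in $C_c^\infty(B)$ equal to $1$ on $\overline{\mathcal O}$, without changing the image of $\mathcal O$.

The pullback $Uv=v\circ\Phi$ identifies the spaces $L^2$, $H_0^1$ and $H^2$ of the deformed domains with those of the original ones. Put
$$R_Y(\lambda)=U R^B_{\mathcal O_Y}(\lambda)U^{-1},\qquad V_Y=\Delta-U\Delta U^{-1}.$$
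Since $U$ does not depend on $\lambda$, the families $R_Y$ and $R^B_{\mathcal O_Y}$ have the same poles with the same orders.

By the chain rule,
$$U\partial_iU^{-1}=\sum_l\big((I+dY)^{-1}\big)_{li}\,\partial_l,\qquad (dY)_{li}=\partial_iY_l .$$
So $V_Y$ is a differential operator of order at most two, with coefficients supported in $B$, and
$$\|V_Y\|_{H^2(G)\to L^2(G)}\le C\|Y\|_{C^2}. \tag{2}$$
For fixed $Y\in C_c^\infty(B;\mathbb R^n)$, we have $(I+t\,dY)^{-1}=I-t\,dY+O(t^2)$ in $C^1$. Hence, as operators $H^2(G)\to L^2(G)$,
$$\lim_{t\to0}\frac{V_{tY}}t=W_Y:=2\sum_{i,l}(\partial_iY_l)\partial_i\partial_l+(\Delta Y)\cdot\nabla=[\Delta,\,Y\cdot\nabla]. \tag{3}$$

Finally, we have
$$R(\lambda)-R_Y(\lambda)=R_Y(\lambda)V_YR(\lambda). \tag{4}$$
For $0<\arg\lambda<\pi$ and before truncation, this is the usual resolvent identity for $-\Delta$ and $-\Delta+V_Y$ on their common domain $H^2(\Omega)\cap H^1_0(\Omega)$. It survives truncation because the coefficients of $V_Y$ are supported in $B$. It then holds on $\Lambda$ by continuation.

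### The lemmas

A *disc* is an open subset $D\subset\Lambda$ that projects homeomorphically onto a disc in $\mathbb C$ with rational radius and centre in $\mathbb Q+i\mathbb Q$. We identify $D$ with its projection. The discs form a countable base for the topology of $\Lambda$.

**Lemma 1.** *Let $D$ be a disc and $q\ge1$ an integer. Suppose that $Y_j\to0$ in $C^2$, that $\mu_j\to\mu$ in $\mathbb C$, and that each $F_j(\lambda)=(\lambda-\mu_j)^qR_{Y_j}(\lambda)$ is holomorphic in $D$. Then $F(\lambda)=(\lambda-\mu)^qR(\lambda)$ is holomorphic in $D$, and $F_j\to F$ locally uniformly in $D$.*

*Proof.* By (4),
$$F_j\,(I+V_{Y_j}R)=(\lambda-\mu_j)^qR.$$
On any compact subset of $D$ containing no pole of $R$, we have $V_{Y_j}R\to0$ uniformly by (2). Hence $F_j\to F$ uniformly on such a set.

In particular, this holds on a small circle around each pole of $R$ in $D$. By the maximum principle, $(F_j)$ is uniformly Cauchy inside that circle too. So $(F_j)$ converges locally uniformly throughout $D$, and its limit is a holomorphic extension of $F$. ∎

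**Lemma 2.** *Let $u\in H^2(G)$ satisfy $(\Delta+z)u=0$ for some $z\in\mathbb C$, and $u|_\Gamma=0$. If $\langle W_Yu,u\rangle=0$ for all $Y\in C_c^\infty(B;\mathbb R^n)$, then $u=0$.*

*Proof.* Let $\nu$ be the unit normal to $\Gamma$ pointing into $G$. The function $w=Y\cdot\nabla u$ lies in $H^1(G)$ and vanishes near $\partial B$. Since $u|_\Gamma=0$, its trace on $\Gamma$ is $(Y\cdot\nu)\partial_\nu u$. By (3) and the equation for $u$, we have $(\Delta+z)w=W_Yu\in L^2(G)$ in the sense of distributions. Integrating by parts twice gives
$$\langle W_Yu,u\rangle=\int_G(-\nabla w\cdot\nabla u+zwu)\,dx=\int_\Gamma w\,\partial_\nu u\,d\sigma=\int_\Gamma (Y\cdot\nu)(\partial_\nu u)^2\,d\sigma .$$
The first equality is valid because $u$, cut off near $\partial B$, lies in $H_0^1(G)$. The second is Green's formula for $u\in H^2$ and $w\in H^1$. Thus a $C^2$ boundary suffices.

Since $Y$ is arbitrary, the finite vector measure $(\partial_\nu u)^2\nu\,d\sigma$ vanishes. So $\partial_\nu u=0$ almost everywhere on $\Gamma$. Both Cauchy data of $u$ are now zero, so by Green's formula the extension of $u$ by zero solves $(\Delta+z)u=0$ in the whole ball $B$. This extension is therefore real analytic. It vanishes on the nonempty open set $\mathcal O$, and hence on $B$. ∎

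## 3. Proof of the theorem

The ball $B$ stays fixed until Step 4.

**Step 1: the exceptional set.** For a disc $D$ and an integer $q\ge1$, define
$$S_{D,q}=\big\{\mathcal O\in X_B:\ (\lambda-\mu)^qR^B_{\mathcal O}(\lambda)\text{ is holomorphic in }D\text{ for some }\mu\in\overline D\big\}.$$
This set is closed in $X_B$. To see this, take a sequence in $S_{D,q}$ converging to $\mathcal O\in X_B$; sequences suffice because $X$ is first countable. Its terms eventually have the form $\mathcal O_{Y_j}$ with $Y_j\to0$ in $C^2$. Pass to a subsequence along which the corresponding $\mu_j\in\overline D$ converge. Lemma 1 then gives $\mathcal O\in S_{D,q}$.

The boundary of a closed set is nowhere dense. So the boundaries $\partial S_{D,q}$, taken in $X_B$, form a countable family of nowhere dense sets. Steps 2 and 3 prove the following.

> **Claim.** If $\mathcal O\in X_B$ lies in none of the sets $\partial S_{D,q}$, then every pole of $R=R^B_{\mathcal O}$ has order one and a residue of rank one.

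**Step 2: clearing denominators.** Let $\mathcal O$ be as in the Claim, and let $\lambda_0$ be a pole of $R$ of order $q$. Put
$$F(\lambda)=(\lambda-\lambda_0)^qR(\lambda),\qquad A=F(\lambda_0)\ne0 .$$
We show that for every $Y\in C_c^\infty(B;\mathbb R^n)$ there is $c_Y\in\mathbb C$ such that
$$AW_YA=c_YA,\qquad\text{and}\qquad c_Y=0\ \text{ if }q\ge2. \tag{5}$$

Choose a disc $D$ containing $\lambda_0$ and no other pole of $R$. Then $\mathcal O$ belongs to $S_{D,q}$ but not to its boundary, so it is an interior point. Hence there are positive $t_j\to0$ and a convergent sequence $\mu_j\to\mu$ in $\overline D$ such that each
$$F_j(\lambda)=(\lambda-\mu_j)^qR_{t_jY}(\lambda)$$
is holomorphic in $D$. By Lemma 1, $(\lambda-\mu)^qR(\lambda)$ is holomorphic at the pole $\lambda_0$, which forces $\mu=\lambda_0$. Thus $\delta_j:=\lambda_0-\mu_j\to0$, and Lemma 1 gives $F_j\to F$ locally uniformly.

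Multiply (4), for the field $t_jY$, by $(\lambda-\mu_j)^q(\lambda-\lambda_0)^q/t_j$. Using (3), we obtain
$$\frac{(\lambda-\mu_j)^qF-(\lambda-\lambda_0)^qF_j}{t_j}=F_j\,\frac{V_{t_jY}}{t_j}\,F\ \longrightarrow\ FW_YF \tag{6}$$
locally uniformly in $D$. At $\lambda=\lambda_0$ this reads
$$\frac{\delta_j^q}{t_j}\,A\longrightarrow AW_YA .$$
Since $A\ne0$, the numbers $\delta_j^q/t_j$ converge to some $c_Y$, and $AW_YA=c_YA$.

The functions in (6) are holomorphic, so their $\lambda$-derivatives at $\lambda_0$ also converge. If $q\ge2$, these derivatives equal
$$\frac{\delta_j^{q-1}}{t_j}\,\big(qA+\delta_jF'(\lambda_0)\big).$$
The bracket tends to $qA\neq0$, so $\delta_j^{q-1}/t_j$ is bounded. Multiplying by $\delta_j\to0$ gives $c_Y=0$. This proves (5).

**Step 3: choosing one resonant state.** Suppose that $q\ge2$ or $\operatorname{rank}A\ge2$. Choose $f\in L^2(G)$, independently of $Y$, as follows.

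* If $q\ge2$, take any $f$ with $Af\ne0$.
* Otherwise, take a two-dimensional subspace on which $A$ is injective. The complex quadratic form $f\mapsto\langle Af,f\rangle$ has a zero $f\neq0$ in this subspace. Take that $f$.

In both cases $u:=Af\ne0$, and $c_Y\langle Af,f\rangle=0$ for every $Y$.

Multiply (1) by $(\lambda-\lambda_0)^q$ and let $\lambda\to\lambda_0$. This shows that $(\Delta+\lambda_0^2)u=0$, that $u|_\Gamma=0$, and that $A$ is symmetric for $\langle\cdot,\cdot\rangle$. By (5), for every $Y\in C_c^\infty(B;\mathbb R^n)$,
$$\langle W_Yu,u\rangle=\langle AW_YAf,f\rangle=c_Y\langle Af,f\rangle=0 .$$
Lemma 2 gives $u=0$, a contradiction. So $q=1$, and the residue $A$ has rank one. The Claim is proved.

**Step 4: removing the truncation.** Let $B$ range over the balls of positive integer radius centred at the origin. Each set $\partial S_{D,q}$ is nowhere dense in the corresponding open set $X_B$, and hence in $X$. Let $\mathcal X$ be the intersection, over all $B$, $D$ and $q$, of the complements of their closures in $X$. This is a countable intersection of open dense sets.

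Let $\lambda_0$ be a resonance of $\mathcal O\in\mathcal X$. By the Claim, for all large $B$ the truncation $R^B_{\mathcal O}$ has at worst a first-order pole at $\lambda_0$, with residue of rank at most one. Its Laurent coefficients are the truncations of those of $R_{\mathcal O}$. The rank of an operator $L^2_{\rm comp}\to H^2_{\rm loc}$ is the supremum of the ranks of its truncations, because finitely many linearly independent functions remain independent on a large ball. So the pole of $R_{\mathcal O}$ at $\lambda_0$ has order one, and its residue has rank one. ∎

## 4. Complement: the generic set is dense

The theorem is now proved. For completeness we check that $X$ is a Baire space, so that $\mathcal X$ is dense.

Fix $\mathcal O\in X_B$. Let $E$ be the space of $C^k$ vector fields on $\mathbb R^n$ that vanish outside $B$. It is a Banach space, or a Fréchet space if $k=\infty$. On the open set $P=\{Y\in E:\sup\|dY\|<1\}$, define $\pi(Y)=(\mathrm{id}+Y)(\mathcal O)\in X_B$.

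For $Y\in P$ and $\Phi=\mathrm{id}+Y$, the map $Z\mapsto Z\circ\Phi$ is a linear homeomorphism of $E$. For small $Z$ we have
$$\pi(Y+Z\circ\Phi)=(\mathrm{id}+Z)(\pi(Y)).$$
Hence $\pi:P\to X$ is continuous and open, and preimages of open dense sets are open and dense. By Baire's theorem in $P$, any countable intersection of open dense subsets of $X$ contains $\pi(Y)$ for some $Y$ arbitrarily close to $0$. It therefore meets every neighbourhood of $\mathcal O$.
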